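\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, amsmath}

\newcommand{\X}{\textsf{X}}
\newcommand{\Y}{\textsf{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{A direct proof of reducibility for covers of AFT shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bates, Eilers and Pask that an irreducible, strictly
sofic shift of almost finite type has a reducible left Krieger cover. The proof works directly
from the definitions and consists of one compactness argument and one splicing of paths.
As an application we recover the corresponding theorem for the past set cover.
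\end{abstract}

\maketitle

\section{Introduction}

The shifts of almost finite type (AFT shifts) were introduced by Marcus \cite{marc}, and they
play a central part in the classification of sofic shifts up to flow equivalence
(see \cite{bce}). While searching for flow invariants, Bates, Eilers and Pask proved that the
left Krieger cover of an irreducible, strictly sofic AFT shift is reducible
\cite[Theorem 4.6]{bep}, and deduced that the Matsumoto algebra of such a shift is never simple.
The structure of the Krieger cover has since been analysed by Johansen \cite{joh} and Thomsen
\cite{thoms}, but we know of no other proof of this theorem.

The argument in \cite{bep} begins with two substantial facts: the left Fischer cover is the
intrinsically synchronising part of the left Krieger cover, and it is right-closing for an AFT
shift. Four lemmas then deal with synchronising rays and words, produce two circuits with a
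common label, and apply the pigeonhole principle to the powers of that label. A third circuit
is built from these data, and the closing delay gives a contradiction.

The purpose of this note is to show that none of these steps is needed. An AFT shift comes with
a cover which is one-to-one over every point containing a certain word $m$. If the left Krieger
cover is irreducible, then each right-ray is a limit of rays which contain $m$ and have the same
predecessor set. This forces the given cover to be one-to-one everywhere. Apart from
compactness, we use only the higher block recoding and the conjugacy invariance of finite type.
The plan of assuming irreducibility in order to reach a synchronising word is taken from
\cite{bep}, and rerouting the past of a path through such a word is a standard device
(cf.\ \cite{bkm,marc}). Our contribution is the approximation argument which joins the two.

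In Section \ref{sec:bg} we fix notation and recall the definitions. In Section \ref{sec:main} we
prove the main result, Theorem \ref{thm:main}. In Section \ref{sec:past} we deduce from it the
reducibility of the past set cover and of the two other covers treated in \cite{bep}.

\section{Background} \label{sec:bg}

\subsection*{Sofic shift spaces}

Our general reference is \cite{lm}. A shift space $\X$ is a closed subset of $\mathcal{A}^{\bf Z}$,
with $\mathcal{A}$ finite, which is invariant under the shift $\sigma$. Its set of words is
$\BB(\X)$. We split a bi-infinite sequence as $x = x^- x^+$, where $x^- = \dots x_{-2} x_{-1}$
and $x^+ = x_0 x_1 \dots$, and write $\X^-$ and $\X^+$ for the sets of {\em left-rays} and
{\em right-rays} obtained in this way from points of $\X$.

Let $E$ be a finite directed graph with source map $s$ and an edge labelling $\LL$. The
bi-infinite paths in $E$ form a shift of finite type (SFT) $\X_E$, and reading labels defines a
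continuous, shift commuting map $\pi_\LL$ on $\X_E$. If its image is $\X$, then $\X$ is
{\em sofic} and $(E,\LL)$ is a {\em presentation} of $\X$. The elements of $\pi_\LL^{-1}(x)$ are
the {\em representatives} of $x$. A sofic shift which is not an SFT is {\em strictly sofic}.
A graph is {\em irreducible} if there is a path from any vertex to any vertex, and
{\em reducible} otherwise.

If every point of $\X$ has exactly one representative, then $\pi_\LL$ is a conjugacy, and so $\X$
is an SFT \cite[Theorems 1.5.14 and 2.1.10]{lm}.

\subsection*{Left Krieger covers}

The {\em predecessor set} of a right-infinite sequence $y$ is
$P_\infty(y) = \{ u \in \X^- : uy \in \X \}$. It is non-empty precisely when $y \in \X^+$.

\begin{dfn}[Krieger \cite{kri}] \label{def:krieger}
The {\em left Krieger cover} $(E_K,\LL_K)$ of $\X$ has the sets $P_\infty(y)$, $y \in \X^+$, as
vertices. It has an edge labelled $a$ from $P_\infty(y)$ to $P_\infty(z)$ exactly when
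$P_\infty(y) = P_\infty(az)$.
\end{dfn}

\noindent For every word $w$ we have $P_\infty(wy) = \{ u : uw \in P_\infty(y) \}$, and so
\begin{equation} \label{eq:prefix}
P_\infty(y) = P_\infty(z) \quad \Longrightarrow \quad P_\infty(wy) = P_\infty(wz).
\end{equation}
By induction on the length of $c$, there is a path labelled $c$ from $P_\infty(y)$ to
$P_\infty(z)$ exactly when $P_\infty(y) = P_\infty(cz)$. Thus $E_K$ is irreducible if and only if
\begin{equation} \label{eq:irred}
\text{for all } y,z \in \X^+ \text{ there is a word } c \text{ with } P_\infty(y) = P_\infty(cz).
\end{equation}

\subsection*{AFT shifts}

\begin{dfn}[Marcus \cite{marc}] \label{def:aft}
A shift space $\X$ is {\em AFT} if it is the image of an irreducible SFT $\Y$ under a factor map
$\pi$ which is one-to-one on a non-empty open set $U \subseteq \Y$, that is,
$\pi^{-1}(\pi(y)) = \{y\}$ for all $y \in U$.
\end{dfn}

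\noindent We use the definition in the following form, which is a routine recoding.

\begin{lem} \label{lem:recode}
An AFT shift $\X$ has an irreducible presentation $(E,\LL)$ and a word $m \in \BB(\X)$ such that
every point of $\X$ containing $m$ has exactly one representative.
\end{lem}

\begin{proof}
Choose $N \ge 1$ so that $\Y$ is defined by forbidden words of length $2N+1$ and $\pi(y)_0$
depends only on $y_{-N} \dots y_N$. Take the words of $\Y$ of lengths $2N$ and $2N+1$ as the
vertices and edges of $E$, and label each edge by the symbol which $\pi$ assigns to it. Then $E$
is irreducible, and the higher block code identifies $\pi$ with $\pi_\LL$. The non-empty set
$\pi(U) = \X \setminus \pi(\Y \setminus U)$ is open, so it contains the cylinder set of some word
$m \in \BB(\X)$. A point containing $m$ has a shift in this cylinder set, and hence has only one
preimage.
\end{proof}

\begin{rmk} \label{rmk:defs}
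The other usual descriptions of AFT shifts give the same class. The one used in the proof in
\cite{bep}, and taken as the definition in \cite{joh}, is that the left Fischer cover (the minimal
left-resolving presentation) is {\em right-closing}: a right-infinite path in it is determined by
its source and its label. This condition gives the conclusion of Lemma \ref{lem:recode} at once.
The left Fischer cover is irreducible and has a word $m$ such that all paths labelled $m$ have the
same source \cite[Section 3.3]{lm}. So the representatives of a point containing $m$ pass through
one vertex at the same time. They agree before that time because the cover is left-resolving, and
after it because the cover is right-closing.

Nor is the class enlarged by requiring in Definition \ref{def:aft} only that $\pi|_U$ be
injective. Such a $\pi$ is left- and right-closing, since the common half of two asymptotic
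preimages can be rerouted through $U$. It is known that the left Fischer cover is then
right-closing (see \cite{bkm} and the account in \cite{jung}).
\end{rmk}

\section{The left Krieger cover of an AFT shift} \label{sec:main}

\noindent The obstruction to irreducibility can be seen in the simplest example.

\begin{example}
The even shift is presented by a loop labelled $1$ and a circuit labelled $00$ through the same
vertex, and we may take $m = 1$. The point $\dots 000 \dots$ has two representatives. Its
right-ray $0^\infty$ can follow both $\dots 111$ and $\dots 1110$, whereas no ray containing $1$
can follow both. Hence \eqref{eq:irred} fails for $y = 0^\infty$ and $z = 1^\infty$.
\end{example}

\noindent We now show that \eqref{eq:irred} fails whenever some point has two representatives.

\begin{thm} \label{thm:main}
The left Krieger cover of an irreducible, strictly sofic AFT shift $\X$ is reducible.
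\end{thm}

\begin{proof}
Take $(E,\LL)$ and $m$ from Lemma \ref{lem:recode}, and suppose that $E_K$ is irreducible. We show
that each $x \in \X$ has only one representative in $E$. Then $\X$ is an SFT, contrary to
hypothesis.

Fix $z \in \X^+$ containing $m$. For each $n \ge 1$, \eqref{eq:irred} gives a word $c_n$ with
$P_\infty(x_n x_{n+1} \dots) = P_\infty(c_n z)$. The rays
\[
y^{(n)} = x_0 \dots x_{n-1} \, c_n z
\]
contain $m$, converge to $x^+$, and satisfy $P_\infty(y^{(n)}) = P_\infty(x^+)$ by
\eqref{eq:prefix}. In particular $x^- y^{(n)}$ is a point of $\X$ containing $m$. Let $e_n$ be the
edge in position $0$ of its unique representative.

Let $\xi$ be any representative of $x$. As $E$ is irreducible, there is a left-infinite path
$\rho$ ending at $s(\xi_0)$ whose label $u$ contains $m$. Then $\rho \, \xi^+$ is the unique
representative of $u x^+$. Since $u \in P_\infty(x^+) = P_\infty(y^{(n)})$, the point $u y^{(n)}$
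lies in $\X$ and has a representative $\eta^{(n)}$. Every limit point of the sequence
$(\eta^{(n)})$ represents $u x^+$, so $\eta^{(n)} \to \rho \, \xi^+$ by compactness. Thus
$\eta^{(n)}_0 = \xi_0$ for all large $n$. For these $n$ the sequence $\xi^- (\eta^{(n)})^+$ is a
path, and it represents $x^- y^{(n)}$. Therefore $\xi_0 = e_n$ for all large $n$.

The edges $e_n$ do not depend on $\xi$, so all representatives of $x$ agree in position $0$.
Applying this to the shifts of $x$, we see that they agree in every position.
\end{proof}

\noindent The non-simplicity of the Matsumoto algebra \cite[Corollary 4.7]{bep} follows from
Theorem \ref{thm:main} just as it does in that paper.

\begin{rmk}
A reader who grants the two facts about the left Fischer cover quoted in the introduction may
finish in a few lines by another route. If $E_K$ is irreducible, then it is the left Fischer cover
\cite[Lemma 2.7]{kri}, so it is right-closing. Among its finitely many vertices choose one, $Q$,
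which is maximal under inclusion. Let $\xi$ be a right-infinite path from $Q$, with label $y$.
Each $u \in Q$ can precede every prefix of $y$, so $Q \subseteq P_\infty(y)$, and equality holds by
maximality. By the closing property, $\xi$ is the path labelled $y$ through
$P_\infty(y), P_\infty(\sigma y), P_\infty(\sigma^2 y), \dots$ (Krieger's canonical lift of $y$;
see \cite{kri,thoms}). By irreducibility every right-infinite path is a tail of one starting at
$Q$, and so is the canonical lift of its label. Hence $\pi_{\LL_K}$ is injective and $\X$ is an SFT.
\end{rmk}

\section{The past set cover and one-sided shifts} \label{sec:past}

Let $z$ be a word or a right-ray of $\X$. Write $P_f(z)$ for the set of words, and $P_\infty(z)$
for the set of left-rays, which can precede $z$ in $\X$.

\begin{dfn}
The {\em past set cover} $(E_P,\LL_P)$ of $\X$ has the sets $P_f(w)$, $w \in \BB(\X)$, as
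vertices. It has an edge labelled $a$ from $P_f(v)$ to $P_f(w)$ exactly when $P_f(v) = P_f(aw)$.
\end{dfn}

\noindent This cover depends only on $\BB(\X)$, so it also serves for the one-sided shift $\X^+$.
That shift has the same words and presentations as $\X$, and is called irreducible, strictly sofic
or AFT when $\X$ is.

The set $P_f(z)$ consists of the finite suffixes of the members of $P_\infty(z)$, and $P_\infty(z)$
consists of the left-rays whose finite suffixes all lie in $P_f(z)$. Hence
\begin{equation} \label{eq:same}
P_f(z) = P_f(z') \quad \Longleftrightarrow \quad P_\infty(z) = P_\infty(z').
\end{equation}

The next result is \cite[Theorem 5.8]{bep}. That it follows from Theorem \ref{thm:main} is due to
Johansen \cite[Section 4]{joh}, and we include the deduction for completeness.

\begin{thm} \label{thm:past}
The past set cover of a one- or two-sided irreducible, strictly sofic AFT shift is reducible.
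\end{thm}

\begin{proof}
It suffices to treat a two-sided shift $\X$, with $(E,\LL)$ as in Lemma \ref{lem:recode}. There
are only finitely many sets $P_f(w)$, since each is determined by the sources of the paths in $E$
labelled $w$. For $y \in \X^+$ the sets $P_f(y_0 \dots y_n)$ decrease to $P_f(y)$, and so are
eventually equal to it.

Suppose that $E_P$ is irreducible, and let $y,z \in \X^+$. Choose prefixes $v$ of $y$ and $w$ of
$z$ with $P_f(v) = P_f(y)$ and $P_f(w) = P_f(z)$. If $c$ labels a path from $P_f(v)$ to $P_f(w)$,
then
\[
P_f(y) = P_f(v) = \{ t : tc \in P_f(w) \} = \{ t : tc \in P_f(z) \} = P_f(cz).
\]
This set is non-empty, so $cz \in \X^+$, and $P_\infty(y) = P_\infty(cz)$ by \eqref{eq:same}.
Thus \eqref{eq:irred} holds, which contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}
Two more covers are shown to be reducible in \cite[Remarks 4.8 and 5.9]{bep}. Their vertices are
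the sets $P_\infty(w)$ for $w \in \BB(\X)$ and the sets $P_f(y)$ for $y \in \X^+$, with edges
defined as above. By \eqref{eq:same} they are isomorphic to $E_P$ and $E_K$ respectively, so
Theorems \ref{thm:past} and \ref{thm:main} apply to them as well.
\end{rmk}

\end{document}
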